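\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}

\title{The Approximation Threshold of Pure Horn CNF Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well shortest pure Horn CNFs in $n$ variables can be approximated. We give deterministic
polynomial time algorithms with ratio $O(n/\log n)$ for the number of clauses and $O(n^2/\log^2 n)$ for the
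number of literals. Under the randomized Exponential Time Hypothesis, neither ratio can be improved by more
than a constant factor, even on inputs with $n^{2+\varepsilon}$ clauses. More generally, for $r\geq\log n$,
ratios $O(r)$ and $O(r^2)$ are attainable in time $2^{O(n/r)}$ times a polynomial, and this exponent is
optimal under the same hypothesis. For pure Horn 3-CNFs, we rule out ratio
$n/2^{c\sqrt{\log n\log\log n}}$, for some constant $c$, under the deterministic hypothesis, and ratio
$n^{1-\varepsilon}$ unless $\PT=\NP$.
\end{abstract}

\section{Introduction}
A pure Horn CNF is a list of rules, each saying that some variables together imply another one. Such lists
describe knowledge bases, functional dependencies, directed hypergraphs, and closure systems. Equivalent
lists can differ greatly in length, and the cost of inference grows with the length, so one would like to
compute a short one.

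Exact minimization is NP-hard both for the number of clauses and for the number of literal occurrences
(Maier~\cite{M80}, Ausiello et al.~\cite{ADS86}, Hammer and Kogan~\cite{HK93}), even for 3-CNFs (Boros et
al.~\cite{BCK13}). For each of the two measures, we ask
\begin{itemize}
\item what is the best ratio attainable in polynomial time, in terms of the number $n$ of variables;
\item how much time is needed for a smaller ratio.
\end{itemize}

\subsection*{Previous Work}
Hammer and Kogan~\cite{HK93} obtained ratio $n-1$ for clauses and $\binom n2$ for literals. The first of these
was recently lowered to $(1/4+\delta)n$, for any $\delta>0$, by Boros, \v{C}epek, and Makino~\cite{BCM26}.
Logarithmic ratios are known for the subclass of key Horn functions (B\'erczi et al.~\cite{BBCKM22}).

Bhattacharya et al.~\cite{BDMT10} excluded ratio $2^{\log^{1-\varepsilon}n}$ for clauses unless NP has
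quasi-polynomial time algorithms. Boros and Gruber~\cite{BG14} excluded $2^{\log^{1-o(1)}n}$ for both measures
unless $\PT=\NP$, already for 3-CNFs with $O(n^{1+\varepsilon})$ clauses. They asked for the gap to the upper
bounds to be closed. They also conjectured that some factor $n^\varepsilon$ is hard, and that no constant
factor is attainable in time $\exp(o(n))$.

A closely related task is to find a light satisfying assignment of a monotone circuit. Marx~\cite{Marx13}
created gaps for its parameterized version by hashing, and Guruswami et al.~\cite{GLRZ26} sharpened his bounds.
Umans~\cite{U99} used dispersers to get a polynomial gap when only the function, and not the circuit, has
to be monotone.

\subsection*{Our Results and Techniques}
We close the gap. Under the randomized Exponential Time Hypothesis (ETH), the best polynomial time ratios
have order
\[
  \frac{n}{\log n}\quad\text{for clauses}\qquad\text{and}\qquad
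  \frac{n^2}{\log^2 n}\quad\text{for literals}
\]
(Theorems~\ref{thm:hard} and~\ref{thm:alg}). The algorithms are deterministic and unconditional. The lower
bounds hold on inputs with $n^{2+\varepsilon}$ clauses, and for clause minimization the exponent $2$ cannot be
lowered. The three other NP-hard measures listed in~\cite{BCM26} also have threshold $n/\log n$
(Corollary~\ref{cor:measures}).

The bounds keep matching when more time is allowed. For $\log n\leq r=o(n/\log n)$, ratios $O(r)$ for clauses
and $O(r^2)$ for literals take time $2^{\Theta(n/r)}$, up to a polynomial in the input length $N$
(Theorem~\ref{thm:trade}). The lower bound extends to constant $r$. This gives the second conjecture
of~\cite{BG14} for general pure Horn CNFs, with the running time read as $2^{o(n)}N^{O(1)}$.

These hard instances have long clauses. For 3-CNFs, a separate deterministic reduction yields the factor
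$n/2^{O(\sqrt{\log n\log\log n})}$ under ETH. Assuming only $\PT\neq\NP$, it yields $n^{\beta-\varepsilon}$ on
3-CNFs with $O(n^{1+\beta})$ clauses, for $0<\beta\leq1$ (Theorem~\ref{thm:cubic}). So the main theorem
of~\cite{BG14} is also improved under its own hypothesis and on its own class of inputs.

The main reduction starts from \textsc{Clique} and uses no PCP. It builds a formula that repeatedly filters a
subset of a grid. A clique gives a box of constant size which survives the filter and whose copies eventually
fill the grid. If there is no clique, every moderately small set shrinks geometrically, so its closure is only
a constant factor larger than the set itself. This linear bound lets us hash the formula onto far fewer
variables, after which a constant fraction of them is needed to derive the rest. The algorithms merge groups
of bodies in phases of doubling budget. Early phases perform many merges but can search very accurately, and
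the resulting losses form a geometric series.

Several ingredients are borrowed. Amplifying a gap by many new bodies comes from~\cite{BDMT10,BG14}. Isolating
candidates by hashing inside a monotone computation is Marx's idea~\cite{Marx13}, and representing witnesses by
neighborhoods in a disperser is Umans'~\cite{U99}. Lin~\cite{Lin21} encoded cliques by linear combinations of
their vertices, and our shrinking argument is in the spirit of expander decoding~\cite{SS96}. The algorithms
use the classical decomposition by closures of bodies~\cite{M80,GD86}, the linking of bodies to a common
root~\cite{BBCKM22,BCM26}, and approximate exhaustive search over covering families~\cite{CKPW08,EKMNS22}.

\subsection*{Outline}
Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:clique} prepares the source
problem. The main reduction is in Section~\ref{sec:red} and the algorithms are in Section~\ref{sec:alg}.
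Section~\ref{sec:cubic} treats 3-CNFs and Section~\ref{sec:subexp} treats larger running times.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary and $[n]:=\{1,\ldots,n\}$. A \emph{pure Horn clause} on a set $V$ of variables is an
implication $B\lra v$ with \emph{body} $B\subseteq V$ and \emph{head} $v\in V\setminus B$. It has $|B|+1$
literals. A \emph{pure Horn CNF} $\Phi$ is a conjunction of such clauses, and it is a \emph{3-CNF} if all
bodies have size at most two. We write $|\Phi|_c$ and $|\Phi|_l$ for its numbers of clauses and literals, and
$\tau(\Phi)$ and $\lambda(\Phi)$ for their minima over the pure Horn CNFs equivalent to $\Phi$. For an input
formula, $n:=|V|$ and $N:=n+|\Phi|_l$.

Our algorithms output formulae. Our lower bounds apply even to algorithms that only estimate the optimum, and
that meet their guarantee only for large $n$.

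A set $S\subseteq V$ is \emph{closed} if it contains the head of each clause whose body it contains. The least
closed superset $F_\Phi(S)$ of $S$ is computed by \emph{forward chaining}, which adds such heads one at a time.

\begin{lemma}[see Hammer and Kogan~\cite{HK93}]
A pure Horn CNF $\Phi$ implies $B\lra v$ if and only if $v\in F_\Phi(B)$. Hence two pure Horn CNFs on $V$ are
equivalent if and only if they have the same closed sets.
\end{lemma}

\begin{definition}
A \emph{key} of a pure Horn CNF $\Psi$ on $V$ is a set $S$ with $F_\Psi(S)=V$. The least size of a key is
denoted by $\kappa(\Psi)$.
\end{definition}

The next lemma turns gaps for keys into gaps for formula size. With $V_1=\emptyset$ and $b=1$, it is
essentially the amplification device of~\cite{BDMT10,BG14}.

\begin{lemma}\label{lem:amp}
Let $\Psi_1,\Psi_2$ be pure Horn CNFs on disjoint sets $V_1,V_2$, where $V_1$ may be empty, and put
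$\kappa_i:=\kappa(\Psi_i)$. Let $\cZ$ be a family of distinct $b$-element sets of new variables, called
\emph{sources}, and let
\[
  \Phi:=\Psi_1\wedge\Psi_2\wedge\bigwedge_{Z\in\cZ}\ \bigwedge_{v\in V_2}(Z\cup V_1\lra v).
\]
Every pure Horn CNF equivalent to $\Phi$ has, for each source $Z$, at least $\kappa_2$ clauses whose bodies
have size at least $\kappa_1+b$ and have $Z$ as their set of new variables. Moreover,
\begin{align*}
  0&\leq\tau(\Phi)-|\cZ|\kappa_2\leq|\Psi_1|_c+|\Psi_2|_c,\\
  0&\leq\lambda(\Phi)-|\cZ|\kappa_2(\kappa_1+b+1)\leq|\Psi_1|_l+|\Psi_2|_l.
\end{align*}
\end{lemma}
\begin{proof}
Take minimum keys $S_1,S_2$ of $\Psi_1,\Psi_2$. Replacing the clauses with sources by $Z\cup S_1\lra v$, for
$Z\in\cZ$ and $v\in S_2$, gives an equivalent formula. This proves the upper bounds.

Let $\Upsilon$ be equivalent to $\Phi$ and fix $Z$. Call a clause $B\lra v$ of $\Upsilon$ \emph{special} if
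$v\in V_2$, the set of new variables in $B$ is $Z$, and $B\cap V_1$ is a key of $\Psi_1$. Let $H$ be the set
of heads of special clauses. We claim that $X:=Z\cup V_1\cup F_{\Psi_2}(H)$ is closed. Otherwise, $\Upsilon$
has a clause $B\lra v$ with $B\subseteq X$ and $v\notin X$. This clause is not special, and $v\in V_2$ since
$v\in F_\Phi(B)$. Thus $B$ contains no source or contains no key of $\Psi_1$. In both cases, forward chaining
from $B$ in $\Phi$ uses only $\Psi_1$ and $\Psi_2$, so $v\in F_{\Psi_2}(B\cap V_2)\subseteq X$, a contradiction.

As $X$ is closed and contains $Z\cup V_1$, it contains $V_2$. So $H$ is a key of $\Psi_2$, and there are at
least $\kappa_2$ special clauses. Summing over the sources gives the lower bounds.
\end{proof}

We also need two standard facts about lossless expansion. Families of sets are indexed, and members with
different indices count as different.

\begin{definition}
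A family of sets of size at most $D$ is \emph{$(D,\ell,\eta)$-expanding} if, for every $g\leq\ell$, any $g$
members have a union of size at least $(1-\eta)Dg$.
\end{definition}

\begin{lemma}\label{lem:random}
Let $(\Gamma_a)_{a\in\cA}$ be $(D,\ell,\eta)$-expanding, and let $\pi$ be a uniformly random map from its
ground set to a set $Y$. Suppose that $\eta'>0$ and
\[
  \zeta:=|\cA|\,2^D\,(D\ell/|Y|)^{\eta'D}\leq1/2.
\]
Then $(\pi(\Gamma_a))_{a\in\cA}$ is $(D,\ell,\eta+\eta')$-expanding with probability at least $1-2\zeta$.
\end{lemma}
\begin{proof}
Fix $g\leq\ell$ members and reveal the images of the at most $Dg$ points of their union one by one. Whatever
the past, a point repeats an earlier image with probability at most $D\ell/|Y|<1$. So more than $\eta'Dg$
repetitions occur with probability at most $2^{Dg}(D\ell/|Y|)^{\eta'Dg}$. The union bound over all choices of
members gives $\sum_{g\geq1}\zeta^g\leq2\zeta$.
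\end{proof}

Starting from disjoint $D$-element sets, for which $\eta=0$, the lemma applies to families whose members each
consist of $D$ independent uniform samples from $Y$.

\begin{lemma}\label{lem:overlap}
Consider a $(D,\ell,1/p)$-expanding family with $D,p\geq2$, and a set $S$ with $|S|<\ell$. At most
$|S|/(p-1)$ points lie in two or more of the members contained in $S$.
\end{lemma}
\begin{proof}
Any $\ell$ members cover at least $\ell$ points, so $S$ contains $g<\ell$ members. Their union has size at
least $(1-1/p)Dg$ and at most $|S|$. Hence at most $Dg/p\leq|S|/(p-1)$ points are covered more than once.
\end{proof}

\section{The \textsc{Clique} Problem}\label{sec:clique}

\begin{conjecture}[Impagliazzo and Paturi~\cite{IP01}]
There is $\gamma>0$ such that no algorithm decides 3-SAT on $\nu$ variables in time $O(2^{\gamma\nu})$.
\end{conjecture}

For deterministic algorithms this statement is \emph{ETH}, and for bounded-error randomized algorithms it is
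the \emph{randomized ETH}. We use the latter only through the following well-known consequence.

\begin{lemma}\label{lem:clique}
Under the randomized ETH, for every $a$ there is $K\geq2$ such that no bounded-error algorithm decides in time
$O(s^a)$ whether an $s$-vertex graph has a clique of size $K$.
\end{lemma}
\begin{proof}
By the Sparsification Lemma~\cite{IPZ01}, there is $\gamma'>0$ such that 3-SAT with $\mu$ clauses cannot be
decided in randomized time $O(2^{\gamma'\mu})$. Split the clauses evenly into $K$ groups. For each group, take a
vertex for every assignment to its variables that satisfies it, and join consistent assignments of different
groups. The graph has at most $K8^{\lceil\mu/K\rceil}$ vertices, and has a $K$-clique exactly when the formula
is satisfiable. We may assume $a\geq3$, and then any $K>3a/\gamma'$ will do.
\end{proof}

We recast \textsc{Clique} as a constraint system that stays unsatisfiable when most unknowns are discarded.
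Let $G$ be a simple graph on $[s]$, let $p\geq2$ be an integer, and put $m:=p^K$. There is an unknown $y_\alpha$
with domain $\Sigma:=[pKs]$ for each $\alpha\in[p]^K$. An \emph{$i$-pair} consists of two indices
$\alpha,\alpha'$ that differ exactly in coordinate $i$, and its \emph{slope} is
$(y_\alpha-y_{\alpha'})/(\alpha_i-\alpha'_i)$. For all $i\neq j$, each $i$-pair, and each $j$-pair, we impose
the constraint that the two slopes are adjacent vertices of $G$. A constraint involves at most four unknowns,
and the number of constraints depends only on $K$ and $p$.

\begin{lemma}\label{lem:robust}
If $G$ has a $K$-clique, the system is satisfiable. Otherwise, for every set $I$ of more than $m/p$ unknowns,
the constraints involving only unknowns of $I$ cannot all be satisfied.
\end{lemma}
\begin{proof}
Given a clique $w_1,\ldots,w_K$, put $y_\alpha:=\sum_i\alpha_iw_i$. Every $i$-pair then has slope $w_i$.
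Conversely, more than $p^{K-1}$ indices include an $i$-pair for every $i$, by the pigeonhole principle. Choose
one for each $i$. If the constraints inside $I$ hold, their $K$ slopes form a clique.
\end{proof}

From now on the unknowns are numbered $y_1,\ldots,y_m$.

\section{Reduction to Pure Horn CNFs and a Tight Hardness Result}\label{sec:red}
Fix integers $K\geq2$ and $p\geq6$, and let $s$ be large. In this section, hidden constants may depend on $K$
and $p$. What matters is that the exponent of $s$ in the running time does not depend on $K$. Put
\[
  M:=\lceil s^{p/m}\rceil,\qquad Y:=[M],\qquad \ell:=\lceil s^{(p-1)/m}\rceil,\qquad J:=M^2,\qquad D:=8pm.
\]
Then $s^p\leq M^m=O(s^p)$ and $J\leq s$. For each $y\in\Sigma$, let $\Gamma(y)\subseteq Y$ consist of $D$
independent uniform samples. Independently, choose uniformly random maps $\pi_1,\ldots,\pi_J:Y\to Y$.

The construction has $m$ \emph{stages} of $J$ steps each, and it acts on \emph{cells} $x\in Y^m$. At stage
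$j$, the \emph{patterns} for direction $i\in[m]$ are the sets
\[
  \pi_t(\Gamma(y))\quad(t\in[J],\ y\in\Sigma)\quad\text{if }i<j,\qquad\qquad
  \Gamma(y)\quad(y\in\Sigma)\quad\text{if }i\geq j.
\]
In both cases, $y$ is the \emph{label} of the pattern. Write $x[i\leftarrow a]$ for the cell $x$ with its
$i$-th coordinate replaced by $a$, and $I_c\subseteq[m]$ for the indices of the unknowns in a constraint $c$.

Take variables $u(j,t,x)$, $u(m+1,1,x)$, and, when $t<J$, $e(j,t,x,c)$. Here and below, $j\in[m]$, $t\in[J]$,
$x$ is a cell, and $c$ is a constraint. Let $\Theta$ consist of the following families of clauses:
\[
\begin{array}{cll}
  \text{(a)}&\displaystyle\bigwedge_{i\in I_c}\ \bigwedge_{a\in P_i}u(j,t,x[i\leftarrow a])\lra e(j,t,x,c)
    &\quad\forall\ j,\ t<J,\ x,\ c,\ (P_i)_{i\in I_c};\\[6mm]
  \text{(b)}&\displaystyle\bigwedge_c e(j,t,x,c)\lra u(j,t+1,x)&\quad\forall\ j,\ t<J,\ x;\\[5mm]
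  \text{(c)}&u(j,t,x)\lra u\bigl(j+1,1,x[j\leftarrow\pi_t(x_j)]\bigr)&\quad\forall\ j,\ t,\ x.
\end{array}
\]
In (a), each $P_i$ is a pattern of stage $j$ for direction $i$ that contains $x_i$, and the labels of the
$P_i$ must satisfy $c$. So (a) reads values of unknowns along the lines through a cell, (b) keeps the cell for
another step if it passes every constraint, and (c) sends a displaced copy of each step to the next stage.

Let $W$ be the set of the variables $u(m+1,1,x)$, so that $|W|\geq s^p$. Each direction has $O(s^2)$ patterns
and each clause has $O(1)$ literals. Hence $\Theta$ has $O(s\cdot s^p\cdot s^8)=O(s^{p+9})$ literals and
variables.

Next we compress $\Theta$. Let $V_0$ be a set of $n_0$ new variables and put $b:=\lceil(p+10)\log s\rceil$. For
each variable $z$ of $\Theta$, let $E(z)\subseteq V_0$ consist of $b$ independent uniform samples, and write
$E(B):=\bigcup_{z\in B}E(z)$. The formula $\Psi$ on $V_0$ has the clauses
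\[
  \text{(d)}\qquad E(B)\lra v\qquad\qquad\forall\ (B\lra z)\in\Theta,\ v\in E(z)\setminus E(B).
\]
For large $s$, we have $|\Psi|_l\leq b^2|\Theta|_l\leq s^{p+10}\leq2^b$.

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:good}
With probability $1-o(1)$, both families of patterns are $(D,\ell,1/p)$-expanding, and for all $a,a'\in Y$
there is $t$ with $\pi_t(a)=a'$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:random} twice with $\eta'=1/(2p)$. Both times $|\cA|=O(s^2)$, $D\ell/M=O(s^{-1/m})$, and
$\eta'D=4m$, so $\zeta=O(s^{-2})$. The first application shows that the sets $\Gamma(y)$ are
$(D,\ell,\eta')$-expanding. Then so are the sets $\{t\}\times\Gamma(y)$, and the second application maps these
by $(t,a)\mapsto\pi_t(a)$. The last property fails with probability at most $M^2(1-1/M)^J\leq M^2e^{-M}$.
\end{proof}

Fix a choice with these properties. For $x\in X\subseteq Y^m$, let
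\[
  X_i(x):=\{a\in Y:x[i\leftarrow a]\in X\}.
\]
At stage $j$, we say that $X$ \emph{offers} $y$ at $(x,i)$ if some pattern $P$ for direction $i$ with label $y$
satisfies $x_i\in P\subseteq X_i(x)$. Let $\cF_j(X)$ be the set of cells $x\in X$ such that each constraint $c$
can be satisfied by values offered at the pairs $(x,i)$, $i\in I_c$. Different constraints may use different
values. This is exactly the set of cells that clauses (a) and (b) carry from $X$ to the next step.

\begin{lemma}\label{lem:complete}
If $G$ has a $K$-clique, then $W\subseteq F_\Theta(S)$ for some set $S$ of at most $D^m$ variables.
\end{lemma}
\begin{proof}
Let $y_1,\ldots,y_m$ satisfy all constraints and put $S:=\{u(1,1,x):x\in\prod_i\Gamma(y_i)\}$. We show by
induction on $j\leq m+1$ that, for all $t_1,\ldots,t_{j-1}$, the closure contains $u(j,1,x)$ for each $x$ in
the box
\[
  X=\prod_{i<j}\pi_{t_i}(\Gamma(y_i))\times\prod_{i\geq j}\Gamma(y_i).
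\]
The case $j=1$ is the definition of $S$. For $j\leq m$, the box offers $y_i$ at every pair $(x,i)$, so
$\cF_j(X)=X$. It is therefore derived at every step $t_j$ of stage $j$, and clauses (c) yield the boxes for
$j+1$. By Lemma~\ref{lem:good}, the boxes for $j=m+1$ cover $Y^m$.
\end{proof}

The following contraction property is the heart of the reduction.

\begin{lemma}\label{lem:contract}
If $G$ has no $K$-clique and $|X|\leq s^{p-4}$, then $|\cF_j(X)|\leq(1-1/p)|X|$ for every $j\in[m]$.
\end{lemma}
\begin{proof}
Assume $X\neq\emptyset$. Call a pair $(x,i)\in X\times[m]$ \emph{heavy} if $|X_i(x)|\geq\ell$, and
\emph{ambiguous} if two different values are offered at it.

Let $\xi$ be uniformly distributed on $X$. As conditioning does not increase entropy, we have the following
form of Han's inequality:
\[
  \frac1{|X|}\sum_{x\in X}\sum_{i=1}^m\log|X_i(x)|
  =\sum_{i=1}^m\mathrm H\bigl(\xi_i\mid(\xi_{i'})_{i'\neq i}\bigr)
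  \leq\sum_{i=1}^m\mathrm H\bigl(\xi_i\mid(\xi_{i'})_{i'<i}\bigr)=\log|X|.
\]
Since $\log\ell\geq\frac{p-1}{m}\log s$, there are at most $\frac{p-4}{p-1}m|X|$ heavy pairs. Group the other
pairs $(x,i)$ by the line through $x$ in direction $i$. By Lemma~\ref{lem:overlap}, applied to $X_i(x)$, at
most a $1/(p-1)$ fraction of each group is ambiguous. Altogether, at most $\frac{p-3}{p-1}m|X|$ pairs are
ambiguous.

Now let $x\in\cF_j(X)$ and let $I$ be the set of directions $i$ for which $(x,i)$ is not ambiguous. For
$i\in I$, give $y_i$ the value offered at $(x,i)$, or any value if none is offered. This single assignment
satisfies all constraints inside $I$, so $|I|\leq m/p$ by Lemma~\ref{lem:robust}. Thus $x$ belongs to at least
$(1-1/p)m$ ambiguous pairs, and
\[
  |\cF_j(X)|\leq\frac{p(p-3)}{(p-1)^2}|X|\leq\frac{p-1}{p}|X|,
\]
because $p^2(p-3)\leq(p-1)^3$.
\end{proof}

A starting set may contain variables from any part of $\Theta$. The next lemma accounts for this.

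\begin{lemma}\label{lem:growth}
There is a positive integer $A=A(K,p)$ such that, if $G$ has no $K$-clique, then $|F_\Theta(S)|\leq A|S|$ for
every set $S$ of at most $s^{p-5}$ variables.
\end{lemma}
\begin{proof}
Let $X_{j,t}:=\{x:u(j,t,x)\in F_\Theta(S)\}$, $a_j:=\sum_t|X_{j,t}|$, and $a_0:=0$. Put $g:=|S|$, and let
$g_{j,t}$ count the members of $S$ of the form $u(j,t,\cdot)$ or $e(j,t-1,\cdot,\cdot)$. The clauses give
\begin{equation}\label{eq:rec}
  |X_{j,1}|\leq a_{j-1}+g_{j,1}\qquad\text{and}\qquad|X_{j,t+1}|\leq|\cF_j(X_{j,t})|+g_{j,t+1}.
\end{equation}
We prove by induction that $a_j+g\leq(p+1)^jg$ for $j\leq m$. Since $\cF_j(X)\subseteq X$, every set $X_{j,t}$
has size at most $a_{j-1}+g\leq(p+1)^mg$, which is at most $s^{p-4}$ for large $s$. So
Lemma~\ref{lem:contract} applies throughout stage $j$, and summing~\eqref{eq:rec} over $t$ yields
\[
  a_j\leq a_{j-1}+g+(1-1/p)a_j.
\]
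Hence $a_j\leq p(a_{j-1}+g)$, which completes the induction. Also, $|X_{m+1,1}|\leq a_m+g$. Finally, a variable
$e(j,t,x,c)\notin S$ is derived only if $x\in X_{j,t}$, and there are $O(1)$ constraints $c$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $C_0:=2A\cdot4^{4A}$ and suppose that $C_0b\leq n_0\leq s^{p-5}$. With probability $1-o(1)$, we have
$\kappa(\Psi)\leq D^mb$ if $G$ has a $K$-clique, and $\kappa(\Psi)\geq n_0/(2C_0)$ otherwise.
\end{lemma}
\begin{proof}
Put $L:=\lfloor n_0/(C_0b)\rfloor\geq1$ and $\eta:=1/(4A)$. By Lemma~\ref{lem:random}, the sets $E(z)$ are
$(b,2AL,\eta)$-expanding with probability $1-o(1)$, as here $\zeta\leq O(s^{p+9})2^b4^{-b}=O(1/s)$. Moreover,
$E(W)=V_0$ except with probability at most $n_0(1-1/n_0)^{s^p}=o(1)$. Assume both events.

Clauses (d) ensure that $F_\Psi(E(S))\supseteq E(F_\Theta(S))$. So if there is a clique, the set $S$ of
Lemma~\ref{lem:complete} gives a key $E(S)$ of size at most $D^mb$.

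Suppose there is no clique, and let $S\subseteq V_0$ have size at most $bL$. Start with $U_0:=\emptyset$, which
is closed in $\Theta$. As long as possible, choose a variable $z_{i+1}\notin U_i$ of $\Theta$ with
$E(z_{i+1})\subseteq S\cup E(U_i)$, and put $U_{i+1}:=F_\Theta(\{z_1,\ldots,z_{i+1}\})$. By
Lemma~\ref{lem:growth}, $|U_i|\leq2AL$ for all $i\leq2L$.

Assume that $2L$ choices can be made. Let $U:=U_{2L}$ and $U':=U\setminus\{z_1,\ldots,z_{2L}\}$. Since
$U_i\subseteq U'\cup\{z_1,\ldots,z_i\}$, induction on $i$ gives $E(z_i)\subseteq S\cup E(U')$. Therefore
\[
  (1-\eta)b|U|\leq|E(U)|\leq|S|+|E(U')|\leq bL+b(|U|-2L).
\]
This says that $L\leq\eta|U|\leq L/2$, which is absurd.

So the process stops at some $i<2L$. At that point, $S':=S\cup E(U_i)$ contains $E(z)$ if and only if
$z\in U_i$. Since $U_i$ is closed in $\Theta$, it follows that $S'$ is closed in $\Psi$. Since
$|U_i|\leq2AL<|W|$, it also follows that $S'\neq V_0$. Thus $S$ is not a key, and
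$\kappa(\Psi)>bL\geq n_0/(2C_0)$.
\end{proof}

\begin{corollary}\label{cor:gap}
There are a constant $C=C(K,p)\geq1$ and a randomized $O(s^{4p})$ time algorithm that, given $G$ and an integer
$n$ with $C\log s\leq n\leq s^{p-5}$, outputs a pure Horn CNF $\Phi$ with $n$ variables and $O(s^{p+10}n)$
clauses. With probability $1-o(1)$,
\begin{align*}
  G\text{ has a $K$-clique}&\ \Longrightarrow\ \tau(\Phi)\leq2^bC\log s
     \ \text{ and }\ \lambda(\Phi)\leq2^b(C\log s)^2,\\
  G\text{ has no $K$-clique}&\ \Longrightarrow\ \tau(\Phi)\geq2^bn/C
     \ \text{ and }\ \lambda(\Phi)\geq2^b(n/C)^2.
\end{align*}
\end{corollary}
\begin{proof}
Take $n_0:=\lfloor n/2\rfloor-b$, so that $n_0\geq n/4\geq C_0b$ when $C$ is large. Apply Lemma~\ref{lem:amp}
to two disjoint copies of $\Psi$. For the sources, take $b$ pairs of new variables and all $2^b$ sets that
contain one variable from each pair. If $n$ is odd, add one more variable, common to all sources. The bounds
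follow from Lemma~\ref{lem:key} and $|\Psi|_l\leq2^b$. The formula has $O(2^bn)=O(s^{p+10}n)$ clauses and
$O(s^{3p})$ literals, and it can be written down directly.
\end{proof}

\subsection{The Hardness Result}

\begin{theorem}\label{thm:hard}
Assume the randomized ETH. For all $a\geq1$ and $\varepsilon>0$ there is $\delta>0$ such that no bounded-error
algorithm running in time $O(N^a)$ approximates
\[
  \tau\ \text{ within }\ \frac{\delta n}{\log n},\qquad\text{or}\qquad
  \lambda\ \text{ within }\ \Bigl(\frac{\delta n}{\log n}\Bigr)^2,
\]
even on pure Horn CNFs with at most $n^{2+\varepsilon}$ clauses. In particular, no polynomial time algorithm
has ratio $o(n/\log n)$ for clauses or $o(n^2/\log^2n)$ for literals.
\end{theorem}
\begin{proof}
Choose $p\geq6$ with $15/(p-5)<\varepsilon$. Next, choose $K$ by Lemma~\ref{lem:clique} for the exponent $4pa$.
Let $C$ be as in Corollary~\ref{cor:gap} and put $\delta:=1/(2C^2)$. With $n:=s^{p-5}$, the corollary gives a
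formula with $O(n^{2+15/(p-5)})$ clauses. The bounds on $\tau$ in its two cases differ by the factor
$n/(C^2\log s)>\delta n/\log n$, and those on $\lambda$ by the square of that factor. Either approximation
algorithm would thus detect $K$-cliques in randomized time $O(s^{4pa})$, contrary to the choice of $K$.
\end{proof}

\section{Matching Approximation Algorithms}\label{sec:alg}
Let $\Phi$ be any pure Horn CNF on $V$, and write $F:=F_\Phi$. Fix a power of two $k\leq n$. In this section,
$t$, $w$, and $T$ range over the powers of two $1,2,4,\ldots$. Put
\[
  f(t):=t+\frac{nt^2}{k^2}\qquad\text{and}\qquad
  \sigma:=\sum_{t\leq k}\frac{f(t)}t\leq1+\log k+\frac{2n}k.
\]
For $t\leq k$, split $V$ into $k^2/t$ possibly empty blocks of size at most $\lceil nt/k^2\rceil$, and let
$\cC_t$ consist of all unions of $t$ blocks. Members of $\cC_t$ have size at most $f(t)$, every set of size at
most $t$ lies in a member, and $\cC_k=\{V\}$. Since $(k/t)^t\leq e^{k/e}$, we have
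\[
  |\cC_t|\leq(ek^2/t^2)^t\leq e^{2k}.
\]

We treat separately each set $U$ that is the closure of a body of $\Phi$. Call $R\subseteq U$ a
\emph{generator} if $F(R)=U$. Let $\Phi_<$ consist of the clauses of $\Phi$ whose bodies $B$ satisfy
$F(B)\subsetneq U$, and write $F_<:=F_{\Phi_<}$. Let $P_1,\ldots,P_m$ be the inclusion-minimal sets of the form
$F_<(R)\neq U$ with $R$ a generator. These are the pseudo-closed sets of Guigues and Duquenne~\cite{GD86} with
closure $U$. We include a proof of the known facts that we need about them.

\begin{lemma}\label{lem:decomp}
Let $\Upsilon$ be equivalent to $\Phi$.
\begin{itemize}
\item[(i)] If $R$ is a generator and $X:=F_<(R)\neq U$, then $\Upsilon$ has a clause $B\lra v$ such that
  $B\subseteq X$ is a generator and $v\notin X$.
\item[(ii)] For each $i$, some body $B_i$ of $\Upsilon$ is a generator with $F_<(B_i)=P_i$.
\item[(iii)] Suppose that, for every $U$, the formula $\Omega_U$ is implied by $\Phi$, and each $P_i$ has
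  closure $U$ in $\Phi_<\wedge\Omega_U$. Then $\Omega:=\bigwedge_U\Omega_U$ is equivalent to $\Phi$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The set $X$ is not closed, so $\Upsilon$ has a clause $B\lra v$ with $B\subseteq X$ and $v\notin X$. If
$F(B)\subsetneq U$, forward chaining from $B$ in $\Phi$ would use only $\Phi_<$, giving
$v\in F_<(B)\subseteq X$. So $B$ is a generator.

(ii) Apply (i) to $P_i$ and use its minimality.

(iii) We show, by induction on $|U|$, that $\Omega$ implies the clauses of $\Phi$ whose body $B$ has closure
$U$. By the induction hypothesis, $\Omega$ implies $\Phi_<$. The set $F_<(B)$ equals $U$ or contains some
$P_i$, and in both cases $F_\Omega(B)\supseteq U$.
\end{proof}

By (ii) with $\Upsilon=\Phi$, the sets $P_i$ can be computed in polynomial time. For the analysis only, fix an
optimal formula $\Upsilon$. \emph{Assign} each of its clauses whose body $B$ is a generator with $F_<(B)\neq U$
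to one index $i$ with $P_i\subseteq F_<(B)$. The clauses with body $B_i$ are necessarily assigned to $i$. No
clause is assigned for two different sets $U$.

The \emph{rank} of a body $B$ of $\Upsilon$ is the least $w\geq\min\{|B|,k\}$. A body of rank $w$ lies in a
member of $\cC_w$. For each $i$, we find the least $w_i$ such that $R_i:=P_i\cap H$ is a generator for some
$H\in\cC_{w_i}$. Then $|R_i|\leq f(w_i)$, and $w_i$ is at most the rank of $B_i$.

Both algorithms start with $\Omega_U$ empty. Say that $R$ \emph{reaches} $R'$ if the closure of $R$ in
$\Phi_<\wedge\Omega_U$ contains $R'$. At any time, some indices $i$ are \emph{finished}, and for these $P_i$
reaches $U$. The other indices are partitioned into \emph{clusters}. Each cluster has a generator as its
\emph{root}, and $P_i$ reaches the root of the cluster of $i$. Initially the clusters are the singletons
$\{i\}$, with roots $R_i$.

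For a cluster with root $R$ and a set $H\in\cC_t$, let
\begin{equation}\label{eq:X}
  X:=F_<\bigl(R\cup(H\cap U)\bigr).
\end{equation}
A \emph{$t$-merge} is possible if $X=U$, or if $X$ contains $P_j$ for some $j$ outside the cluster. It adds the
clauses $R\lra v$, for $v\in(H\cap U)\setminus R$, and removes the cluster. Its indices become finished if
$X=U$ or $j$ is finished. Otherwise they join the cluster of $j$, which keeps its root. The added clauses are
implied by $\Phi$ and make $R$ reach $X$, so the invariants persist. A $k$-merge is always possible. Once no
cluster is left for any $U$, Lemma~\ref{lem:decomp}(iii) applies.

\subsection{Number of Clauses}
For $t=1,2,4,\ldots,k$, phase $t$ performs $t$-merges until none is possible.

\begin{lemma}\label{lem:clauses}
The output has at most $2\sigma\tau(\Phi)$ clauses.
\end{lemma}
\begin{proof}
We claim that each cluster left after phase $t$ has more than $t$ assigned clauses. If not, some $H\in\cC_t$
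contains all their heads, and these heads lie in $U$. The set $X$ of~\eqref{eq:X} is not $U$, since no merge is
possible. Lemma~\ref{lem:decomp}(i) gives a clause $B\lra v$ with $v\notin X$, which is assigned to an index
$j$ with $P_j\subseteq F_<(B)\subseteq X$. By the choice of $H$, this $j$ is outside the cluster. So a
$t$-merge is possible after all, and the claim follows.

Let $\Lambda$ be the number of assigned clauses for $U$. Phase $t$ starts with at most $2\Lambda/t$ clusters;
for $t=1$ this holds because every index has an assigned clause. Each merge removes a cluster and adds at most
$f(t)$ clauses. Hence $|\Omega_U|_c\leq\sum_t2\Lambda f(t)/t=2\sigma\Lambda$. Now sum over $U$.
\end{proof}

\subsection{Number of Literals}
Here an optimal formula may first derive a small generator and then use it as the body of many clauses. To
imitate this, we let roots change. Each root $R$ carries a \emph{rank} $w$ with $|R|\leq f(w)$, and the rank
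of $R_i$ is $w_i$.

A \emph{$t$-exchange} is possible for a root $R$ of rank $w$ if there are $H\in\cC_t$, $w'<w$, and
$H'\in\cC_{w'}$ such that $X\cap H'$ is a generator, with $X$ as in~\eqref{eq:X}. It adds the clauses
$R\lra v$, for $v\in(H\cap U)\setminus R$, and makes $X\cap H'$ the root of the cluster, with rank $w'$. Again
the invariants persist.

For $T=1,2,4,\ldots,k^2$, phase $T$ repeats the following step as long as possible: take a cluster whose root
has rank $w\leq T$, and perform a $t$-merge or a $t$-exchange with $t:=\min\{k,T/w\}$. In the last phase
$t=k$ for all ranks, so no cluster remains.

\begin{lemma}\label{lem:literals}
The output has at most $16\sigma^2\lambda(\Phi)$ literals.
\end{lemma}
\begin{proof}
Give each assigned clause a \emph{weight} equal to the rank of its body. This is at most twice its number of
literals. The weight of a cluster is the total weight of the clauses assigned to it. It is at least the rank
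of the root: this holds initially, and while a cluster exists its weight can only grow and the rank of its
root can only drop.

We claim that each cluster left after phase $T$ has weight more than $T$. Suppose one has weight at most $T$.
Its root then has rank $w\leq T$, and $t=T/w<k$ since no merge is possible. At most $t$ of its clauses have
weight $w$ or more, so some $H\in\cC_t$ contains their heads. As before, $X\neq U$, and
Lemma~\ref{lem:decomp}(i) gives an assigned clause $B\lra v$ with a generator $B\subseteq X$ and $v\notin X$.
If it is assigned outside the cluster, a merge is possible. Otherwise, by the choice of $H$, the body $B$ has
rank $w'<w$. Some $H'\in\cC_{w'}$ contains $B$, and so an exchange is possible. Both cases contradict the end
of the phase.

Let $\Lambda$ be the total weight for $U$. Phase $T$ starts with at most $2\Lambda/T$ clusters. Each of them
makes at most one move at each rank, because a move removes the cluster or lowers the rank of its root. A
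move at rank $w$ adds at most $(f(w)+1)f(t)\leq2f(w)f(t)$ literals. Substituting $T=2^iw$, we get
\[
  |\Omega_U|_l\leq\sum_{w\leq k}\sum_{T\geq w}\frac{2\Lambda}{T}\,2f(w)f(\min\{k,T/w\})
  =4\Lambda\sum_{w\leq k}\frac{f(w)}w\sum_{i\geq0}\frac{f(\min\{k,2^i\})}{2^i}.
\]
The last sum equals $\sigma+f(k)/k\leq2\sigma$, so $|\Omega_U|_l\leq8\sigma^2\Lambda$. The values $\Lambda$ for
the different sets $U$ add up to at most $2\lambda(\Phi)$.
\end{proof}

\subsection{The Approximation Result}

\begin{theorem}\label{thm:alg}
Given a pure Horn CNF $\Phi$ and an integer $r$ with $\log n\leq r\leq n$, one can compute in deterministic time
$2^{O(n/r)}N^{O(1)}$ an equivalent pure Horn CNF with $O(r)\tau(\Phi)$ clauses, and one with
$O(r^2)\lambda(\Phi)$ literals. In particular, ratios $O(n/\log n)$ and $O(n^2/\log^2n)$ are attainable in
polynomial time.
\end{theorem}
\begin{proof}
Let $k$ be the largest power of two not exceeding $n/r$, so that $\sigma=O(r)$, and apply
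Lemmas~\ref{lem:clauses} and~\ref{lem:literals}. There are at most $N$ sets $U$, and at most $N(1+\log k)$
moves for each. Exhaustive search over the families $\cC_t$ finds an initial root or a move, or shows that no
move exists, in time $2^{O(k)}N^{O(1)}$.
\end{proof}

The \emph{body area} of a formula is the sum of the sizes of its distinct bodies. Its \emph{total area} is the
body area plus the number of clauses.

\begin{corollary}\label{cor:measures}
Body area, total area, and the number of bodies plus clauses can each be approximated within $O(n/\log n)$ in
polynomial time. Under the randomized ETH, none can be approximated within $o(n/\log n)$ in polynomial time.
\end{corollary}
\begin{proof}
The clause algorithm uses only the bodies $R_i$. Every equivalent formula has distinct bodies $B_i$ as in
Lemma~\ref{lem:decomp}(ii), so it has at least as many bodies. If $B_i\neq\emptyset$, then
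$|R_i|\leq f(w_i)\leq\sigma w_i\leq2\sigma|B_i|$. If $B_i=\emptyset$, then $U=F(\emptyset)$, so $\Phi_<$ is
empty and $R_i=P_i=\emptyset$. With Lemma~\ref{lem:clauses}, this gives ratio $2\sigma$ for all three measures.

For the formulae of Corollary~\ref{cor:gap}, Lemma~\ref{lem:amp} and the representation in its proof show that
all three optima are $O(2^b\log s)$ if there is a clique, and $\Omega(2^bn)$ otherwise. So the proof of
Theorem~\ref{thm:hard} applies.
\end{proof}

\begin{remark}\rm
For clause minimization, the exponent in the bound $n^{2+\varepsilon}$ of Theorem~\ref{thm:hard} cannot be
taken below $2$. Suppose that $h$ variables occur as heads in $\Phi$. Each is a head in every equivalent
formula, so $\Phi$ itself has ratio at most $|\Phi|_c/h$. By Lemma~\ref{lem:decomp}, the clauses $P_i\lra v$,
for $v\in U\setminus P_i$ and all $U$ and $i$, form an equivalent formula with ratio at most $h$. The shorter
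of the two has ratio at most $\sqrt{|\Phi|_c}$.
\end{remark}

\section{Pure Horn 3-CNFs}\label{sec:cubic}
On a 3-CNF, the clause algorithm can start from roots $B_i$ taken from the input, since
Lemma~\ref{lem:clauses} does not use ranks. It then outputs a 3-CNF and has ratio $O(n/\log n)$ for both
measures. We now give a deterministic reduction that comes within a factor $n^{o(1)}$ of this. It uses the
following special case of a known extractor construction.

\begin{theorem}[Guruswami, Umans, and Vadhan~\cite{GUV09}]\label{thm:guv}
For positive integers $\nu,\mu$ with $2\mu\leq\nu$, there is a map
$\mathrm{Ext}:\{0,1\}^\nu\times\{0,1\}^{O(\log\nu)}\to\{0,1\}^\mu$, computable in time $\nu^{O(1)}$, with the
following property. If the first argument is uniform on a set of at least $2^{2\mu}$ strings and the second is
uniform and independent of it, then the output is within statistical distance $1/4$ of uniform.
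\end{theorem}

A \emph{monotone circuit} has binary AND and OR gates and no constants. We identify its input with the set of
inputs that are true.

\begin{lemma}\label{lem:circuit}
Let $\varphi$ be a 3-SAT instance with $k$ variables and at most $k$ clauses, and let $q\geq2$ be a power of
two with $q^2\leq2^k$. In time $(kq)^{O(1)}$ one can build a monotone circuit on a set $Y$ of $q$ inputs that
accepts some set of size $k^{O(1)}$ if $\varphi$ is satisfiable, and otherwise rejects all sets of size at most
$q/2$.
\end{lemma}
\begin{proof}
Let $Y:=\{0,1\}^{\log q}$. Pad each binary string $w$ of length at most $k$ to $\bar w:=w10\cdots0$ of length
$k+1$, and let $T(w)\subseteq Y$ be the set of all values of $\mathrm{Ext}(\bar w,\cdot)$. Then
$|T(w)|=k^{O(1)}$. For an input $S\subseteq Y$, call a nonempty string $w$ \emph{supported} if
$T(w')\subseteq S$ for all nonempty prefixes $w'$ of $w$. If $|S|\leq q/2$, then fewer than $q^2$ strings are
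supported, by Theorem~\ref{thm:guv}.

Take a prime field $\mathbb F$ with $kq^4<|\mathbb F|\leq2kq^4$, and read $\bar w$ as the coefficients of a
polynomial of degree at most $k$. Evaluation at a point of $\mathbb F$ gives a hash function $h$. Two strings
collide at no more than $k$ points, so on any set of at most $q^2$ strings some $h$ is injective. We build one
circuit for each $h$ and take their conjunction.

The circuit for $h$ has a \emph{register} $(i,a)$ for each $i\in[k]$ and $a\in\mathbb F$, with wires indexed by
$[i]\times\{0,1\}$. The \emph{code} of $w\in\{0,1\}^i$ is the set of wires $(j,w_j)$. Any polynomial time
predicate of $w$ can be computed on codes by a polynomial size circuit without negations: push the negations
to the inputs and use the opposite wires. After conjunction with the OR of all wires, this circuit is false
on an empty register.

For each register $(i,a)$ with $i<k$ and each bit $z$, we use such predicates to build a subcircuit that acts
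as follows. If the register holds exactly the code of $w$ and $T(wz)\subseteq S$, it writes the code of $wz$
into register $(i+1,h(wz))$. If the inclusion fails or the register is empty, it writes nothing. The inclusion
is tested without negations as
\[
  \bigwedge_{y\in Y}\bigl([y\notin T(wz)]\vee[y\in S]\bigr).
\]
The first level is written in the same way from the empty string, and each register holds the union of what
is written into it. The output is the OR, over the registers of level $k$, of the predicate
``$w$ satisfies $\varphi$''.

If $w$ satisfies $\varphi$, let $S$ be the union of $T(w')$ over its nonempty prefixes. By monotonicity, for
every $h$ and every such prefix $w'$, register $(|w'|,h(w'))$ contains the code of $w'$. So $S$ is accepted.

If $\varphi$ is unsatisfiable and $|S|\leq q/2$, take $h$ injective on the supported strings. By induction on
$i$, each register $(i,a)$ is empty or holds exactly the code of the unique supported string of length $i$
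with hash $a$. So the circuit for $h$ rejects.

Finally, take the OR of the whole circuit with the AND of all inputs. This preserves both properties. The
result accepts $Y$ and rejects $\emptyset$, so all constant gates can be eliminated.
\end{proof}

Let $m\geq2$ be an integer, choose $q$ with $k^m\leq q<2k^m$, and write $Q:=q^m=2^d$. Take \emph{layers}
$0,\ldots,m$, each with one variable for every point of $Y^m=\{0,1\}^d$. The pure Horn 3-CNF $\Psi$ has two parts.
\begin{itemize}
\item[(a)] For each $i\in[m]$ and each line of $Y^m$ in direction $i$, there is a copy of the circuit whose
  inputs are the variables of that line in layer $i-1$. Each gate is a new variable, implied by its two inputs
  together (AND) or by each of them (OR). The output implies every variable of the same line in layer $i$.
\item[(b)] A butterfly network leads from layer $m$ back to layer $0$. It has variables $g(i,x)$ for
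  $0\leq i\leq d$, where $g(0,\cdot)$ is layer $m$ and $g(d,\cdot)$ is layer $0$. Its clauses are
  $g(i-1,x)\wedge g(i-1,x')\lra g(i,x)$, where $x'$ is $x$ with bit $i$ flipped.
\end{itemize}
Then $Q\leq|\Psi|_l\leq Qq^{O(1)}$. In this section, the constants in exponents are absolute.

\begin{lemma}\label{lem:cubickey}
If $\varphi$ is satisfiable, then $\kappa(\Psi)\leq q^{O(1)}$. Otherwise, $\kappa(\Psi)\geq Q/q^{O(1)}$.
\end{lemma}
\begin{proof}
If the circuit accepts $S$, then the set $S^m$ in layer $0$ derives $Y^i\times S^{m-i}$ in layer $i$. So it
derives all of layer $m$, then the butterfly and layer $0$, and then every other variable. For satisfiable
$\varphi$, this gives a key of size $k^{O(m)}=q^{O(1)}$.

Let $\varphi$ be unsatisfiable and let $S$ be a key. We may assume $|S|<Q/2$. Run forward chaining until
exactly $Q/2$ variables of layer $m$ are true, and let $x_i$ count the true variables of layer $i$ at that
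moment. The butterfly has exactly one path from each variable of layer $m$ to each variable of layer $0$, and
each of its variables lies on $Q$ of these paths. On a path from a false variable to a true one, the first true
variable cannot have been derived, so it belongs to $S$. Thus $x_0Q/2\leq Q|S|$, that is, $x_0\leq2|S|$.

A copy of the circuit whose output is true has a gate in $S$ or more than $q/2$ true inputs. Hence
$x_i\leq2x_{i-1}+qs_i$, where $s_i$ counts the members of $S$ in layer $i$ and among the gates of the circuits
feeding it. It follows that $Q/2=x_m\leq2^m(2+q)|S|$, and $2^m\leq q$.
\end{proof}

\begin{theorem}\label{thm:cubic}
The following hold for both $\tau$ and $\lambda$, whether or not the representations are required to be 3-CNFs.
\begin{itemize}
\item[(i)] There is a constant $c$ such that, under ETH, no polynomial time algorithm has ratio
  $n/2^{c\sqrt{\log n\log\log n}}$ on pure Horn 3-CNFs.
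\item[(ii)] For rational $0<\varepsilon<\beta\leq1$, approximation within $n^{\beta-\varepsilon}$ is NP-hard on
  pure Horn 3-CNFs with $O(n^{1+\beta})$ clauses.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:amp} with $V_1=\emptyset$, $\Psi_2=\Psi$, and $t:=\lceil|\Psi|_l^{1/\beta}\rceil$
singleton sources. We get a 3-CNF with $q^m\leq t\leq n\leq2t$ and $O(n^{1+\beta})$ clauses. Both optima lie
between $t\kappa(\Psi)$ and $t(2\kappa(\Psi)+1)$, and the upper bound is met by a 3-CNF. By
Lemma~\ref{lem:cubickey}, the satisfiable and unsatisfiable cases differ by a factor of at least
$n^\beta/q^{O(1)}$. The reduction takes time $n^{O(1)}$.

For (ii), let $m$ be a large constant. Then $n$ is polynomial in $k$, and $q^{O(1)}\leq n^{O(1/m)}<n^\varepsilon$.

For (i), let $\beta:=1$ and $m:=\lceil k^{1/8}\rceil$. Then $\log q=\Theta(m\log k)$ and
$\log n=\Theta(m^2\log k)$, so $\log q=O(\sqrt{\log n\log\log n})$. A 3-SAT instance on $\nu$ variables can be
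padded to fit Lemma~\ref{lem:circuit} with $k=O(\nu^3)$. A polynomial time approximation would therefore decide
it in time $2^{O(k^{1/4}\log k)}=2^{o(\nu)}$. In both cases, $q^2\leq2^k$ for large $k$, as required.
\end{proof}

\section{Sub-exponential Time Results}\label{sec:subexp}
Corollary~\ref{cor:gap} allows any number of variables down to $C\log s$. This freedom shows that the exponent
in Theorem~\ref{thm:alg} is optimal.

\begin{theorem}\label{thm:trade}
Assume the randomized ETH. Let $r(n)=o(n/\log n)$ be a nondecreasing positive integer function computable in
time $n^{O(1)}$. No bounded-error algorithm running in time $2^{o(n/r(n))}N^{O(1)}$ approximates $\tau$ within
$r(n)$ or $\lambda$ within $r(n)^2$. In particular, neither measure has a constant factor approximation in
time $2^{o(n)}N^{O(1)}$.
\end{theorem}
\begin{proof}
Suppose that the running time is $2^{o(n/r(n))}N^a$ with $a\geq1$. Take $p:=6$, choose $K$ by
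Lemma~\ref{lem:clique} for the exponent $24a+1$, and let $C$ be as in Corollary~\ref{cor:gap}. Given a graph on
$s$ vertices, let $n$ be the least integer with $n/r(n)\geq\lceil2C^2\log s\rceil$. Then $n\geq C\log s$. Also
$n\leq s$ for large $s$, since $s/r(s)=\omega(\log s)$. By monotonicity of $r$ and minimality of $n$,
\[
  \frac n{r(n)}\leq\frac{n-1}{r(n-1)}+1=O(\log s).
\]
Corollary~\ref{cor:gap} gives a gap of $n/(C^2\log s)\geq2r(n)$ for $\tau$, and its square for $\lambda$. So the
algorithm detects $K$-cliques in time $2^{o(\log s)}\cdot O(s^{24a})=O(s^{24a+1})$, a contradiction.
\end{proof}

Theorem~\ref{thm:alg} also explains why Theorem~\ref{thm:hard} assumes more than $\PT\neq\NP$. It gives ratio
$O(n/\log^2n)$ for clauses in time $N^{O(\log N)}$. Hence NP-hardness of the ratio $\delta n/\log n$ would put
all of NP in quasi-polynomial time.

\section{Conclusion}\label{sec:concl}
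Under the randomized ETH, the polynomial time approximation thresholds of pure Horn CNF minimization are
$n/\log n$ for clauses and $n^2/\log^2n$ for literals. Lowering them to $r$ and $r^2$, for $r\geq\log n$, costs a
factor $2^{\Theta(n/r)}$ in time.

Three questions remain. The first is whether deterministic ETH suffices for the exact thresholds. Our reduction
uses randomness only to construct the expanding families of Lemmas~\ref{lem:good} and~\ref{lem:key}. The second
is the exact threshold for 3-CNFs, which under ETH lies between $n/2^{O(\sqrt{\log n\log\log n})}$ and
$O(n/\log n)$. Finally, the instances in Theorem~\ref{thm:trade} have length superpolynomial in $n$. We do not
know whether ETH excludes constant factor approximations in time $2^{o(n)}$ for inputs of polynomial length,
such as 3-CNFs.

\end{document}
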